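\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\restriction}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fn}{Fn}

\title{Aronszajn lines and trees in random extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the classification theorems for Aronszajn lines and
trees that follow from the Proper Forcing Axiom survive random forcing.
The basis theorem never does: one random real adds $2^{\aleph_1}$ pairwise
far Aronszajn lines without Countryman suborders. The existence of a
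universal Aronszajn line never survives either. The club isomorphism
theorem for Aronszajn trees survives exactly when the measure algebra is
separable. All three statements fail if Lebesgue measure extends to all
sets of reals.
\end{abstract}

\maketitle

An \emph{Aronszajn line} is an uncountable linear order containing no copy
of $\omega_1$, of its reverse, or of an uncountable set of reals. An
uncountable linear order is \emph{Countryman} if its square, ordered
coordinatewise, is a union of countably many chains. Such orders exist
\cite{Sh}, and they are Aronszajn. We call an Aronszajn tree \emph{normal}
if it has a root, each node has infinitely many extensions on every higher
level, and nodes on limit levels are determined by their predecessors. Two
trees are \emph{club isomorphic} if their restrictions to some closed
unbounded set of levels are isomorphic. The Proper Forcing Axiom, PFA,
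implies each of the following.
\begin{enumerate}
\item[(A)] The Aronszajn lines have a two element basis: each of them
contains a copy of a fixed Countryman line or of its reverse (Moore
\cite{Mo:Five}, confirming a conjecture of Shelah \cite{Sh}).
\item[(B)] There is a universal Aronszajn line, that is, one into which all
the others embed (Moore \cite{Mo:Univ}).
\item[(C)] Any two normal Aronszajn trees are club isomorphic (Abraham and
Shelah \cite{AS}).
\end{enumerate}
Laver \cite{La} proved that a more basic consequence of PFA is immune to
random reals: if $\mathrm{MA}_{\aleph_1}$ holds, then every measure algebra
forces that all Aronszajn trees are special. In this paper we decide whether
his theorem extends to (A), (B) and (C). Say that two lines are \emph{far}
if no uncountable suborder of one embeds into the other or into its reverse.

\begin{thm}\label{T1}
Every atomless measure algebra forces that there is a family of pairwise far
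Aronszajn lines, of which $2^{\aleph_1}$ are Countryman and $2^{\aleph_1}$
contain no Countryman line.
\end{thm}

In such an extension, therefore, neither the Aronszajn lines nor the
Countryman lines have a basis of size less than $2^{\aleph_1}$.

\begin{thm}\label{T2}
Assume PFA. A measure algebra forces that any two normal Aronszajn trees are
club isomorphic if and only if it is separable.
\end{thm}

\begin{thm}\label{T3}
Assume PFA. Every atomless measure algebra forces that there is no universal
Aronszajn line.
\end{thm}

A cardinal $\kappa$ is \emph{atomlessly measurable} if there is an atomless
$\kappa$-additive probability measure defined on all subsets of $\kappa$.
Such a cardinal exists if and only if Lebesgue measure has a countably
additive extension to all sets of reals. By Laver's theorem this is
consistent, relative to a measurable cardinal, with all Aronszajn trees
being special.

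\begin{cor}\label{C4}
If $\kappa$ is atomlessly measurable, then \textup{(A)}, \textup{(B)} and
\textup{(C)} all fail. Moreover, some Aronszajn line has no Countryman
suborder, and the Countryman lines have no basis of size less than $\kappa$.
\end{cor}

These results belong to the study of the effect of random reals on the
consequences of forcing axioms, begun by Roitman \cite{Ro} and Laver.
Todorcevic showed that a random real adds an entangled set of reals (see
\cite{To:Partition}). This refutes the five element basis theorem for all
uncountable linear orders, but it does so among the separable orders and
leaves (A) untouched. Hirschorn \cite{Hi} showed that nonseparable measure
algebras add destructible gaps, and drew the corresponding conclusion for
atomlessly measurable cardinals. The closest precedent for the positive half
of Theorem~\ref{T2} is Yorioka's theorem \cite{Yo} that (C) can hold after
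forcing with a Suslin tree. For recent work on how much of this structure
theory follows from $\mathrm{MA}_{\aleph_1}$ see \cite{MT} and \cite{Po}.
We know of no earlier answer, for any of (A)--(C), to the question treated
here. It is the natural sequel to Laver's theorem, but we have not seen it
posed explicitly in print.

Let us indicate the main difficulty, which is in Theorem~\ref{T2}. Abraham
and Shelah force a club isomorphism by finite approximations. Two
approximations can be amalgamated if their upper parts are incomparable in
both trees, and such pairs exist because the trees are Aronszajn. For
\emph{names} of trees, Laver's argument gives only pairs that are
incomparable with high probability. The error is harmless if one wants to
specialize a tree, since countably many attempts are allowed. An
isomorphism, however, has to be a single map that is correct with
probability one.

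We therefore regard the names for the nodes on a level as points of a metric
space, and force with balls rather than points. A condition may be altered
on an event of small probability, at the cost of a smaller radius, and the
isomorphism is recovered from the filter by completeness. The spaces of
names form a Polish $\omega_1$-tree in the sense of Farah
\cite[\S1]{Fa}, where exact branches are likewise obtained as limits of
approximate ones. The case of one random real in Theorem~\ref{T3} then
follows by playing Theorems~\ref{T1} and~\ref{T2} against each other.

\subsection*{The structure of the paper}
Theorem~\ref{T1} is proved in \S\ref{S.Lines}. Spaces of names and Laver's
lemma are discussed in \S\ref{S.Names}. The two directions of
Theorem~\ref{T2} are in \S\ref{S.Sep} and \S\ref{S.Nonsep}.
Theorem~\ref{T3} is proved in \S\ref{S.T3} and Corollary~\ref{C4} in
\S\ref{S.C4}.

A measure algebra $\bbB$ always carries a strictly positive probability
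$\mu$, and it is \emph{separable} if the metric $\mu(a\mathbin\triangle b)$
is. We write $\bbB_I$ for the measure algebra of $2^I$, and call its basic
clopen sets \emph{cylinders}. By Maharam's theorem \cite[\S332]{Fr}, an
atomless measure algebra is a countable product of algebras $\bbB_\kappa$
with $\kappa$ infinite, and a nonseparable measure algebra has a factor
$\bbB_\kappa$ with $\kappa$ uncountable. Measure algebras are ccc.
Consequently, given uncountably many nonzero elements below $b$, some
nonzero element below $b$ forces uncountably many of them into the generic
filter.

For a tree $T$, its $\alpha$-th level is $T_\alpha$, the set of nodes with
height in $C$ is $T\rs C$, and the predecessor of $t$ on level $\alpha$ is
$t\rs\alpha$. We use two standard facts from \cite[\S5]{To:Trees}.
Uncountable subsets of lexicographically ordered Aronszajn trees are
Aronszajn lines. Conversely, every Aronszajn line is isomorphic to an
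antichain, ordered lexicographically, in a downward closed Aronszajn subtree
of $2^{<\omega_1}$.

\section{Lines from one random real}\label{S.Lines}

We shall compose a coherent sequence with a generic real, as Todorcevic did
with a Cohen real in \cite{To:Pairs}. Fix his function $\rho$ (see
\cite[\S3.1]{To:Walks}), increased by one so that $\rho(\alpha,\beta)\geq1$
for $\alpha<\beta<\omega_1$, and put $\rho(\alpha,\alpha)=0$. The properties
that we need are these. The sets
\[
F_n(\alpha)=\{\xi\leq\alpha:\rho(\xi,\alpha)\leq n\}
\]
are finite, and for $\xi\leq\alpha\leq\beta$,
\begin{equation}\label{E.sub}
\rho(\xi,\beta)\leq\max\{\rho(\xi,\alpha),\rho(\alpha,\beta)\},\qquad
\rho(\xi,\alpha)\leq\max\{\rho(\xi,\beta),\rho(\alpha,\beta)\}.
\end{equation}
Let $\rho_\alpha$ be the function $\rho(\cdot,\alpha)$ on $\alpha+1$. By
\eqref{E.sub}, if $\xi\leq\alpha\leq\beta$ and $n\geq\rho(\alpha,\beta)$
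then
\begin{equation}\label{E.coh}
\rho_\beta(\xi)\leq n\ \text{ if }\xi\in F_n(\alpha),\qquad
\rho_\beta(\xi)=\rho_\alpha(\xi)\ \text{ if }\xi\notin F_n(\alpha).
\end{equation}

Let $U$ be the tree of all $t\colon\alpha\to\omega$, for $\alpha<\omega_1$,
that differ from $\rho_\alpha\rs\alpha$ in finitely many places. Its nodes
are finite-to-one functions, so $U$ is a normal Aronszajn tree in every
extension that preserves $\omega_1$. We keep this tree for the rest of the
paper.

The functions $\rho_\alpha$ form an antichain in $U$. For
$\alpha\neq\alpha'$ let $\Delta(\alpha,\alpha')$ be the first place where
$\rho_\alpha$ and $\rho_{\alpha'}$ differ, and let $m(\alpha,\alpha')$ be
the larger of their two values there. We say that $\alpha$ \emph{beats}
$\alpha'$ if the larger value is the one taken by $\rho_\alpha$.

\subsection{Ordering the antichain}
The next lemma is a quantitative form of Todorcevic's argument that walks
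produce Countryman lines.

\begin{lemma}\label{L.classes}
For every $N<\omega$ there is a partition of $\omega_1\times\omega_1$ into
countably many classes with the following property. If $(\alpha,\beta)$ and
$(\alpha',\beta')$ are in the same class, $\alpha\neq\alpha'$ and
$\beta\neq\beta'$, then
\[
\Delta(\alpha,\alpha')=\Delta(\beta,\beta'),\qquad
m(\alpha,\alpha')=m(\beta,\beta')>N,
\]
and $\alpha$ beats $\alpha'$ if and only if $\beta$ beats $\beta'$.
\end{lemma}

\begin{proof}
By symmetry it suffices to partition the pairs with $\alpha\leq\beta$.
Classify such a pair by the number $n=\max\{N,\rho(\alpha,\beta)\}$ and by
the finite sequence
$\langle(\rho_\alpha(\xi),\rho_\beta(\xi)):\xi\in F_n(\alpha)\rangle$,
listed in increasing order of $\xi$.

Take two pairs as in the statement. Write $F=F_n(\alpha)$,
$F'=F_n(\alpha')$ and $\gamma=\Delta(\alpha,\alpha')$. Then
$F\cap\gamma=F'\cap\gamma$. An element of this set has the same position in
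$F$ and in $F'$, so $\rho_\beta$ and $\rho_{\beta'}$ agree on it. They agree
on the rest of $\gamma$ by \eqref{E.coh}.

The ordinal $\gamma$ is not in $F\cap F'$, since otherwise it would have the
same position in both sets, giving
$\rho_\alpha(\gamma)=\rho_{\alpha'}(\gamma)$. Suppose that $\alpha$ beats
$\alpha'$, the other case being symmetric. Then $\rho_\alpha(\gamma)>n$, and
so $\rho_\beta(\gamma)=\rho_\alpha(\gamma)$. By \eqref{E.coh} again,
$\rho_{\beta'}(\gamma)$ is either at most $n$ or equal to
$\rho_{\alpha'}(\gamma)$. In both cases it is less than
$\rho_\beta(\gamma)$, and all the assertions follow.
\end{proof}

Given $\sigma\colon U\times\omega\to2$, order $\omega_1$ as follows. Suppose
that $\alpha$ beats $\alpha'$, and let
$t=\rho_\alpha\rs\Delta(\alpha,\alpha')$. Place $\alpha$ above $\alpha'$ if
$\sigma(t,m(\alpha,\alpha'))=0$, and below $\alpha'$ otherwise. This is a
lexicographic ordering of our antichain. Indeed, the immediate successors of
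$t$ are ordered by inserting $m=0,1,2,\dots$ in turn, at the top or at the
bottom according to $\sigma(t,m)$. Hence we obtain an Aronszajn line
$L_\sigma$.

If $\sigma(t,m)$ depends only on $m$ and on the height of $t$, then each
class in Lemma~\ref{L.classes} is a chain in $L_\sigma\times L_\sigma$. In
this case $L_\sigma$ is Countryman.

\subsection{Random signs}
Let $\Lambda=2\times\omega\times(2\times\omega)^{<\omega}$, a countable set
of \emph{labels}. For $i<2$, $S\subseteq\omega_1$, $t\in U_\gamma$ and
$m<\omega$ put
\[
\lambda_{i,S}(t,m)=\bigl(i,\ m,\
\langle(\chi_S(\xi),\,i\cdot t(\xi)):\xi\in F_m(\gamma)\cap\gamma\rangle
\bigr),
\]
where again the sequence is listed in increasing order of $\xi$. Let
$r\in2^\Lambda$ be random over $V$. For $S\in V$ write $L_{i,S}$ for the
line $L_\sigma$ with $\sigma=r\circ\lambda_{i,S}$. By the remark above,
$L_{0,S}$ is Countryman.

\begin{lemma}\label{L.random}
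Let $i,j<2$, let $S,S'\subseteq\omega_1$ belong to $V$, and let
$\zeta<\omega_1$. In $V[r]$, let $f$ be an injection between uncountable
subsets of $\omega_1\setminus(\zeta+1)$ such that
\begin{equation}\label{E.differ}
\bigl(i,\chi_S(\zeta),i\cdot\rho_\alpha(\zeta)\bigr)\neq
\bigl(j,\chi_{S'}(\zeta),j\cdot\rho_{\beta}(\zeta)\bigr)
\end{equation}
whenever $f(\alpha)=\beta$. Then $f$ is neither increasing nor decreasing as
a partial map from $L_{i,S}$ to $L_{j,S'}$.
\end{lemma}

\begin{proof}
Suppose that $b\neq0$ forces that $\dot f$ satisfies the hypotheses, and
either forces it to be increasing or forces it to be decreasing. Work in
$V$. Let $b_{\alpha\beta}=b\wedge\bv{\dot f(\alpha)=\beta}$, and let $P$ be
the set of pairs with $b_{\alpha\beta}\neq0$. This set is uncountable, and
its members satisfy \eqref{E.differ} and $\alpha,\beta>\zeta$. By the ccc,
each ordinal occurs in only countably many of them.

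By the Lebesgue density theorem, for each pair in $P$ there is a cylinder
$c$ with $\mu(b_{\alpha\beta}\wedge c)>\frac34\mu(c)$. Shrink $P$ to an
uncountable set on which $c$ and $\rho_\alpha\rs(\zeta+1)$ are constant, and
in which distinct pairs differ in both coordinates. Choose
$N\geq\rho_\alpha(\zeta)$ that bounds the second entry of every label on
which $c$ depends.

Take distinct $(\alpha,\beta),(\alpha',\beta')\in P$ from one class of
Lemma~\ref{L.classes}. Put $\gamma=\Delta(\alpha,\alpha')$ and
$m=m(\alpha,\alpha')$. Then $\zeta<\gamma\leq\alpha$ and $m>N$, so
\[
\rho(\zeta,\gamma)\leq\max\{\rho(\zeta,\alpha),\rho(\gamma,\alpha)\}\leq m .
\]
Thus $\zeta\in F_m(\gamma)\cap\gamma$. By \eqref{E.differ}, the labels
\[
\lambda=\lambda_{i,S}(\rho_\alpha\rs\gamma,m)\quad\text{and}\quad
\lambda'=\lambda_{j,S'}(\rho_\beta\rs\gamma,m)
\]
are distinct. As $m>N$, the cylinder $c$ depends on neither of them.

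By Lemma~\ref{L.classes}, the map $\alpha\mapsto\beta$,
$\alpha'\mapsto\beta'$ is increasing if $r(\lambda)=r(\lambda')$ and
decreasing otherwise. Each of these two events occupies exactly half of $c$,
whereas $b_{\alpha\beta}\wedge b_{\alpha'\beta'}$ occupies more than half.
So $b_{\alpha\beta}\wedge b_{\alpha'\beta'}$ meets both events, contrary to
the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Maharam's theorem we may assume that the algebra is $\bbB_\kappa$.
Splitting off countably many coordinates, we see that the extension has the
form $V'[r]$ with $r$ random over $V'$. We may therefore rename $V'$ as $V$.
The cardinal $2^{\aleph_1}$ is the same in $V$ and in $V[r]$.

Consider the lines $L_{i,S}$ for $i<2$ and $S\in\mathcal P(\omega_1)^V$. If
$(i,S)\neq(j,S')$, choose $\zeta\in S\mathbin\triangle S'$ when $S\neq S'$,
and $\zeta=0$ otherwise. Then \eqref{E.differ} holds for all
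$\alpha,\beta>\zeta$. By Lemma~\ref{L.random}, $L_{i,S}$ and $L_{j,S'}$ are
far.

It remains to show that no uncountable $X\subseteq L_{1,S}$ is Countryman.
There are an ordinal $\zeta$ and two distinct integers, each of which equals
$\rho_\alpha(\zeta)$ for uncountably many $\alpha\in X$. For otherwise, the
values taken by all but countably many $\alpha\in X$ would define an
uncountable branch of $U$. Let $f$ be a bijection between the two
corresponding subsets of $X\setminus(\zeta+1)$. If $X$ were Countryman, an
uncountable part of the graph of $f$ would be a chain, and hence an
increasing map. This contradicts Lemma~\ref{L.random} with
$(i,S)=(j,S')=(1,S)$.
\end{proof}

\section{Spaces of names}\label{S.Names}

Let $\bbB$ be a measure algebra and $D$ a countable set. We identify a name
$x$ for an element of $D$ with the partition of unity
$\langle\bv{x=d}:d\in D\rangle$. These names form a space $\mathcal N(D)$
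with the metric $\mu\bv{x\neq y}$. It is complete by the Borel--Cantelli
lemma, and it is separable if $\bbB$ is.

Fix names $T^0$ and $T^1$ for normal Aronszajn trees, with orders $<_0$ and
$<_1$. We may assume it is forced that both have the root $(0,0)$, and that
their $\alpha$-th level is $\{\alpha\}\times\omega$ for $\alpha>0$. For
$n\geq1$ and $0<\alpha<\beta$ let
\[
K_n(\alpha,\beta)=\bigvee_{k<2}\ \bigvee_{i,j<n}
\bv{(\alpha,i)<_k(\beta,j)} .
\]
The following lemma is essentially due to Laver \cite{La}. We prove it in
the form that we need.

\begin{lemma}\label{L.Laver}
If $Z\subseteq\omega_1\setminus\{0\}$ is uncountable and $\eta>0$, then
$\mu(K_n(\alpha,\beta))<\eta$ for some $\alpha<\beta$ in $Z$.
\end{lemma}

\begin{proof}
Suppose not. Put $\eta'=\eta/(4n^2)$, and let $\cU$ be an ultrafilter on $Z$
containing all co-countable sets. There are $k,i,j$ and an uncountable
$Z'\subseteq Z$ such that for each $\alpha\in Z'$ the event
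\[
e(\alpha,\beta)=\bv{(\alpha,i)<_k(\beta,j)}
\]
has measure at least $2\eta'$ for $\cU$-many $\beta$. Let $h_\alpha$ be the
weak limit in $L^2(\mu)$, as $\beta$ tends to $\cU$, of the indicator
functions of these events. Then $\int h_\alpha\geq2\eta'$, so the event
$b_\alpha=\{h_\alpha>\eta'\}$ is nonzero.

Some condition forces uncountably many $b_\alpha$ into the generic filter.
By the Dushnik--Miller theorem, an uncountable subset of an Aronszajn tree
contains an infinite antichain. Hence there are $l>1/\eta'$, distinct
$\alpha_1,\dots,\alpha_l\in Z'$ and a nonzero
$c\leq\bigwedge_s b_{\alpha_s}$ forcing that the nodes $(\alpha_s,i)$ are
pairwise incomparable in $T^k$. For every $\beta$ above all the $\alpha_s$,
the events $c\wedge e(\alpha_s,\beta)$ are then pairwise disjoint. Passing
to the limit we get
\[
\mu(c)\geq\sum_{s=1}^l\int_c h_{\alpha_s}\geq l\eta'\mu(c)>\mu(c),
\]
a contradiction.
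\end{proof}

Below, a \emph{suitable model} is a countable elementary submodel of a
sufficiently large $H_\theta$ that contains $\bbB$, $\mu$, $T^0$ and $T^1$.

\begin{lemma}\label{L.reflect}
Let $M$ be a suitable model and $\delta=M\cap\omega_1$. If $Z\in M$ is a
subset of $\omega_1\setminus\{0\}$ containing $\delta$, and $\eta>0$ is
rational, then $\mu(K_n(\alpha,\delta))<\eta$ for some
$\alpha\in Z\cap\delta$.
\end{lemma}

\begin{proof}
Otherwise $\delta$ belongs to the set
\[
\{\beta\in Z:\mu(K_n(\alpha,\beta))\geq\eta
\text{ for all }\alpha\in Z\cap\beta\}.
\]
This set is in $M$, so it is uncountable. That contradicts
Lemma~\ref{L.Laver}.
\end{proof}

\section{Part I of the proof of Theorem~\ref{T2}: Separable algebras}
\label{S.Sep}

In this section $\bbB$ is separable, and $T^0,T^1$ are as in
\S\ref{S.Names}.

\subsection{The poset}
Let $a\subseteq\omega_1$ be finite with $0\in a$, and let $\Fn(a)$ be the
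countable set of finite partial functions from $a\times\omega$ to itself. In
the extension, call $f\in\Fn(a)$ an \emph{$a$-isomorphism} if
\begin{itemize}
\item $\dom f$ is a nonempty downward closed subset of $T^0\rs a$,
\item $f$ is a level preserving injection into $T^1$, and
\item $f(t\rs\beta)=f(t)\rs\beta$ whenever $t\in\dom f$ and $\beta\in a$ is
below the height of $t$.
\end{itemize}
Such an $f$ is an order isomorphism onto a downward closed subset of
$T^1\rs a$. The \emph{trivial} $a$-isomorphism is the one defined only at
the root.

An $a$-isomorphism can be extended so that its domain contains any given
node $t$ of $T^0\rs a$. To do so, go upward through those nodes $s\leq_0t$
of $T^0\rs a$ that are not yet in the domain. Send each of them to an unused
node on the same level, above the image of its immediate predecessor in
$T^0\rs a$. This is possible by normality. The range can be enlarged in the
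same way.

Let $\bbP$ consist of all $p=(a_p,I_p,f_p,\e_p)$ such that
\begin{enumerate}
\item $a_p\subseteq\omega_1$ is finite and $0\in a_p$,
\item $I_p$ is a finite set of intervals $(\beta,\gamma]$, with
$\beta<\gamma<\omega_1$, each disjoint from $a_p$,
\item $f_p\in\mathcal N(\Fn(a_p))$ is forced to be an $a_p$-isomorphism, and
\item $\e_p$ is a positive rational.
\end{enumerate}
Put $q\leq p$ if $a_q\supseteq a_p$, $I_q\supseteq I_p$ and
\begin{equation}\label{E.order}
\mu\bv{f_p\not\subseteq f_q}+\e_q\leq\e_p .
\end{equation}
This relation is transitive, because
$\bv{f_p\not\subseteq f_s}\leq
\bv{f_p\not\subseteq f_q}\vee\bv{f_q\not\subseteq f_s}$.

\begin{lemma}\label{L.proper}
The poset $\bbP$ is proper.
\end{lemma}

\begin{proof}
Let $M$ be a suitable model, $\delta=M\cap\omega_1$ and $p\in\bbP\cap M$.
Adding $\delta$ to $a_p$ gives an extension of $p$, which we claim is
$(M,\bbP)$-generic. It suffices to show that if $D\in M$ is dense open,
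$q\in D$ and $\delta\in a_q$, then $q$ is compatible with a member of
$D\cap M$.

Write $\e=\e_q$, $\eta=\e/7$ and $a=a_q\cap\delta$. Let $I$ be the set of
intervals in $I_q$ whose right endpoint is less than $\delta$. The remaining
intervals of $I_q$ have left endpoint at least $\delta$. Choose
$n\geq1$, $\gamma<\delta$ and $g\in M\cap\mathcal N(\Fn(a))$ so that each of
the following holds with probability greater than $1-\eta$.
\begin{enumerate}
\item[(i)] Every node of height $\delta$ in $\dom f_q\cup\ran f_q$ lies in
$\{\delta\}\times n$.
\item[(ii)] In both trees, the nodes in $\{\delta\}\times n$ have pairwise
distinct predecessors on level $\gamma$.
\item[(iii)] The restriction of $f_q$ to the levels in $a$ equals $g$.
\end{enumerate}
Here $n$ exists because $f_q$ is forced to be finite. The ordinal $\gamma$
exists by normality and countable additivity, and we take it larger than
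$\max a$. The name $g$ exists because $\mathcal N(\Fn(a))$ is a separable
space belonging to $M$. This is the only use of the separability of $\bbB$.

Let $Z$ be the set of all $\alpha>\gamma$ for which there is $s\in D$ with
the following properties. First, $\e_s=\e$, $\alpha\in a_s$ and
$a_s\cap\alpha=a$. Second, $I$ is the set of intervals in $I_s$ whose right
endpoint is less than $\alpha$. Third, each of the following holds with
probability greater than $1-\eta$.
\begin{enumerate}
\item[(iv)] Every node of height $\alpha$ in $\dom f_s\cup\ran f_s$ lies in
$\{\alpha\}\times n$.
\item[(v)] The restriction of $f_s$ to the levels in $a$ equals $g$.
\end{enumerate}
Then $Z\in M$, and $q$ witnesses that $\delta\in Z$. By
Lemma~\ref{L.reflect} there is $\alpha\in Z\cap\delta$ such that, with
probability greater than $1-\eta$:
\begin{enumerate}
\item[(vi)] In neither tree is a node of $\{\alpha\}\times n$ below a node
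of $\{\delta\}\times n$.
\end{enumerate}
Fix a witness $s\in D\cap M$ for $\alpha$, and put $b=a_s\cup a_q$. All
intervals in $I_s\cup I_q$ are disjoint from $b$. Indeed, those in $I$
belong to both conditions, those in $I_s\setminus I$ lie strictly between
$\alpha$ and $\delta$, and those in $I_q\setminus I$ lie above $\delta$.

Let $E$ be the event that (i)--(vi) all hold, so that $\mu(E)>1-6\eta$.
Define a name $h$ as follows. Outside $E$ it is the trivial
$b$-isomorphism. On $E$ it is
\[
f_s\cup f_q\cup\bigl\{(t\rs\beta,\ f_q(t)\rs\beta):
t\in\dom f_q\cap T^0_\delta,\ \beta\in a_s\setminus a\bigr\}.
\]
We check that on $E$ this is a $b$-isomorphism. The maps $f_s$ and $f_q$
have only the levels in $a$ in common, and they coincide there by (iii) and
(v). Every $\beta\in a_s\setminus a$ exceeds $\gamma$, so by (i) and (ii)
the third set is an injective function. Its domain is disjoint from
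$\dom f_s$. For if $t\rs\beta\in\dom f_s$, then $t\rs\alpha\in\dom f_s$,
which is impossible by (i), (iv) and (vi). For the same reason its range is
disjoint from $\ran f_s$. Thus $h$ is a level preserving injection. Finally,
every node of $\dom f_q$ of height at least $\delta$ extends a node of
$\dom f_q\cap T^0_\delta$. It follows that $\dom h$ is downward closed in
$T^0\rs b$ and that $h$ commutes with taking predecessors.

So $(b,I_s\cup I_q,h,\eta)$ is a condition. Since $\e=7\eta$, it extends
both $s$ and $q$.
\end{proof}

\subsection{Passing to the limit}
For $0<\delta<\omega_1$ and $k\geq1$, let $D_{\delta,k}$ be the set of all
$p\in\bbP$ such that $\max a_p>\delta$ and one of the following holds:
\begin{itemize}
\item $\delta$ lies in an interval of $I_p$, or
\item $\delta\in a_p$, $\e_p<1/k$, and it is forced that
$\{\delta\}\times k\subseteq\dom f_p\cap\ran f_p$.
\end{itemize}
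This set is dense. Given $p$, first add to $a_p$ an ordinal above $\delta$,
above $\max a_p$, and above all the intervals. If $\delta\notin a_p$, add
the interval $(\max(a_p\cap\delta),\delta]$. If $\delta\in a_p$, decrease
$\e_p$ and replace $f_p$ by a name for a suitable extension of it.

\begin{prop}[PFA]\label{P.sep}
Every separable measure algebra forces that any two normal Aronszajn trees
are club isomorphic.
\end{prop}

\begin{proof}
By Lemma~\ref{L.proper} and PFA there is a filter $\cG\subseteq\bbP$ meeting
every $D_{\delta,k}$. The set $C=\bigcup_{p\in\cG}a_p$ is unbounded. It is
also closed, since each countable ordinal outside $C$ lies in an interval
$(\beta,\gamma]$ disjoint from $C$.

For $\delta\in C\setminus\{0\}$ and $k\geq1$ fix
$p(\delta,k)\in\cG\cap D_{\delta,k}$, and write $f_{\delta,k}$ for its name
of a partial isomorphism. This condition satisfies the second alternative in
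the definition of $D_{\delta,k}$. Let $t=(\delta,i)$ and $k,l>i$. Applying
\eqref{E.order} to a common extension of $p(\delta,k)$ and $p(\delta,l)$
gives
\[
\mu\bv{f_{\delta,k}(t)\neq f_{\delta,l}(t)}\leq\frac1k+\frac1l .
\]
Hence the names $f_{\delta,k}(t)$ converge in
$\mathcal N(\{\delta\}\times\omega)$ to a name $\varphi(t)$, and
\[
\mu\bv{\varphi(t)\neq f_{\delta,k}(t)}\leq1/k .
\]
In the same way the names $f_{\delta,k}^{-1}(t)$ converge to a name
$\psi(t)$, with the same estimate. Let $\varphi$ and $\psi$ fix the root.

Now take $t=(\delta,i)$ and $t'=(\delta',i')$ with
$\delta,\delta'\in C\setminus\{0\}$. Let $k>i,i'$, and choose $p\in\cG$
below $p(\delta,k)$ and $p(\delta',k)$. Outside an event of measure at most
$6/k$, the map $\varphi$ agrees with $f_p$ at $t$ and $t'$, and $\psi$
agrees with $f_p^{-1}$ at $t$ and $t'$. Outside that event we therefore have
\[
t<_0t'\iff\varphi(t)<_1\varphi(t'),\qquad\qquad
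\varphi(t)=t'\iff\psi(t')=t .
\]
As $k$ is arbitrarily large, both equivalences have Boolean value one. This
holds for all $t$ and $t'$. So $\varphi$ is forced to be an isomorphism of
$T^0\rs C$ onto $T^1\rs C$, with inverse $\psi$.
\end{proof}

\section{Part II of the proof of Theorem~\ref{T2}: Nonseparable algebras}
\label{S.Nonsep}

No forcing axiom is used in this section. The argument is a random version
of the weak diamond constructions of \cite{AS}. Let $\kappa$ be uncountable
and let $r\in2^\kappa$ be $\bbB_\kappa$-generic. Every element of
$\bbB_\kappa$ depends on only countably many coordinates.

In $V$, choose pairwise disjoint countably infinite sets
$R_\delta=\{\nu(\delta,n):n<\omega\}\subseteq\kappa$, one for each limit
$\delta<\omega_1$. Also choose for each such $\delta$ a cofinal sequence
$0=\delta_0<\delta_1<\cdots$. In $V[r]$ define $y_\alpha\in2^\alpha$ by
recursion. Let $y_0=\emptyset$ and $y_{\alpha+1}=y_\alpha{}^\frown0$. For a
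limit $\delta$, let $y_\delta$ agree with $y_{\delta_{n+1}}$ on the open
interval $(\delta_n,\delta_{n+1})$, and put
\[
y_\delta(\delta_n)=r(\nu(\delta,n)).
\]
By induction, $y_\beta\rs\alpha$ and $y_\alpha$ differ in only finitely many
places whenever $\alpha<\beta$.

Let $T_\alpha$ consist of the pairs $(u,y)$ such that $u\in U_\alpha$ and
$y\in2^\alpha$ differs from $y_\alpha$ in finitely many places. We regard
such a pair as a function from $\alpha$ to $\omega\times2$. These levels
form a normal tree $T$, which is Aronszajn because $U$ is. Write
\[
V^\delta=V[r\rs(\kappa\setminus R_\delta)].
\]

\begin{lemma}\label{L.nonsep}
\textup{(a)} For every limit $\delta<\omega_1$, the tree $T\rs\delta$
belongs to $V^\delta$, but no node of $T_\delta$ does.

\textup{(b)} If $f\in V[r]$ is a partial function from $T$ into a set in
$V$, then the restriction of $f$ to $T\rs\delta$ belongs to $V^\delta$ for
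club many $\delta$.
\end{lemma}

\begin{proof}
(a) The sequence $\langle y_\alpha:\alpha<\delta\rangle$ is computed from
the restriction of $r$ to $\bigcup_{\gamma<\delta}R_\gamma$. On the other
hand, a node of $T_\delta$ computes $r\rs R_\delta$ up to finitely many
errors, and $r\rs R_\delta$ is random over $V^\delta$.

(b) Code a node $(u,y)\in T_\alpha$ by $u$ together with the finite set on
which $y$ differs from $y_\alpha$. The codes form a countable set in $V$,
and for $\alpha<\delta$ the decoding belongs to $V^\delta$. By the ccc, the
action of $f$ on the codes of level $\alpha$ is determined by countably many
Boolean values. These depend on a countable set $B_\alpha\subseteq\kappa$,
and the sequence of the $B_\alpha$ can be chosen in $V$. Each $B_\alpha$
meets only countably many of the disjoint sets $R_\gamma$. So for club many
$\delta$, the set $\bigcup_{\alpha<\delta}B_\alpha$ is disjoint from
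$R_\delta$.
\end{proof}

\begin{prop}\label{P.nonsep}
If $\kappa$ is uncountable, then $\bbB_\kappa$ forces that \textup{(B)} and
\textup{(C)} both fail.
\end{prop}

\begin{proof}
For (C), choose the sets $R_\delta$ arbitrarily, and suppose that
$\varphi\colon T\rs C\to U\rs C$ is an isomorphism for some club $C$. By
Lemma~\ref{L.nonsep}(b) there is a limit point $\delta$ of $C$ such that the
restriction of $\varphi$ to $T\rs\delta$ is in $V^\delta$. Let
$t\in T_\delta$. Then $\varphi(t)\in V$, and $t$ is the union of those
$s\in\dom\varphi$ of height less than $\delta$ for which
$\varphi(s)\subseteq\varphi(t)$. Hence $t\in V^\delta$, contrary to
Lemma~\ref{L.nonsep}(a).

For (B), fix a name for an Aronszajn line $L=(\omega_1,<_L)$. For
$\delta<\omega_1$ there are only countably many sets of the form
$\{\xi<\delta:\xi<_Lz\}$. Indeed, these sets form a chain of subsets of a
countable set, so otherwise $L$ would contain a copy of an uncountable set
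of reals. By the ccc there is in $V$ a function $g$, with
$\delta\leq g(\delta)<\omega_1$, such that it is forced that each of these
sets arises from some $z<g(\delta)$. The restriction of $<_L$ to $g(\delta)$
depends on countably many coordinates. Choose the sets $R_\delta$
recursively so that $R_\delta$ avoids those coordinates. Then this
restriction belongs to $V^\delta$.

Order the resulting tree $T$ lexicographically, with each node preceding its
extensions. This gives an Aronszajn line. Suppose that $f$ embeds it into
$L$. Choose a limit $\delta$ such that $f$ maps $T\rs\delta$ into $\delta$
and its restriction to $T\rs\delta$ is in $V^\delta$. Let $t\in T_\delta$,
and let $z<g(\delta)$ have the same $<_L$-predecessors in $\delta$ as
$f(t)$. Then the set
\[
\{s\in T\rs\delta:s<_{\mathrm{lex}}t\}=\{s\in T\rs\delta:f(s)<_Lz\}
\]
belongs to $V^\delta$. For each $\gamma<\delta$, its lexicographically
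largest element of height $\gamma$ is $t\rs\gamma$. So $t\in V^\delta$,
again a contradiction. Therefore $L$ is not universal.
\end{proof}

Theorem~\ref{T2} follows from Propositions~\ref{P.sep} and~\ref{P.nonsep}
and Maharam's theorem.

\section{The proof of Theorem~\ref{T3}}\label{S.T3}

By a \emph{subtree} we now mean an uncountable downward closed subset. An
Aronszajn tree is \emph{saturated} if among any $\aleph_2$ of its subtrees
there are two with uncountable intersection. PFA implies that every
Aronszajn tree is saturated (see \cite{KLMV}).

\begin{lemma}[PFA]\label{L.sat}
The algebra $\bbB_\omega$ forces that every normal Aronszajn tree is
saturated.
\end{lemma}

\begin{proof}
A subtree of an Aronszajn tree meets every level. So two subtrees have
uncountable intersection if and only if their restrictions to a given club
do, and saturation is invariant under club isomorphism. By
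Proposition~\ref{P.sep} it is enough to treat the tree $U$.

Suppose that $b\neq0$ forces that $\dot W_\nu$, for $\nu<\omega_2$, are
subtrees of $U$. For a cylinder $c$ put
\[
W_\nu^c=\bigl\{t\in U:
\mu\bigl(c\wedge b\wedge\bv{t\in\dot W_\nu}\bigr)>\tfrac12\mu(c)\bigr\}.
\]
This set is downward closed. By the Lebesgue density theorem, $b$ forces
that $\dot W_\nu\subseteq\bigcup_cW^c_\nu$. So for each $\nu$ some $W^c_\nu$
is uncountable, and one cylinder $c$ works for $\aleph_2$ indices $\nu$.
Since $U$ is saturated in $V$, there are $\nu\neq\nu'$ such that
$W_\nu^c\cap W_{\nu'}^c$ is uncountable. For each $t$ in this intersection,
$b\wedge\bv{t\in\dot W_\nu\cap\dot W_{\nu'}}$ is nonzero. Hence some
condition below $b$ forces that $\dot W_\nu\cap\dot W_{\nu'}$ is
uncountable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Maharam's theorem and Proposition~\ref{P.nonsep}, only $\bbB_\omega$
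remains to be considered. Work in its extension, and suppose that $L$ is a
universal Aronszajn line. Represent $L$ as a lexicographically ordered
antichain in an Aronszajn tree $W\subseteq2^{<\omega_1}$. Enlarge $W$ to
\[
\widehat W=\{w\cup u\rs[\gamma,\alpha):
\gamma\leq\alpha<\omega_1,\ w\in W_\gamma,\ u\in U_\alpha\}.
\]
This is a normal tree with countable levels. An uncountable branch would
have to leave $W$ at some level $\gamma$, and would then be finite-to-one on
every interval $[\gamma,\alpha)$, which is impossible. Thus $\widehat W$ is
Aronszajn.

By Theorem~\ref{T1}, $L$ has $\aleph_2$ uncountable suborders that are
pairwise far. By Lemma~\ref{L.sat}, two of them, $X$ and $Y$, have downward
closures in $\widehat W$ with uncountable intersection. By Laver's theorem
$\widehat W$ is special, so this intersection contains an uncountable
antichain $\{t_\xi:\xi<\omega_1\}$. Choose $x_\xi\in X$ and $y_\xi\in Y$
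extending $t_\xi$. The lexicographic order of the $x_\xi$, like that of the
$y_\xi$, is the order of the $t_\xi$. So $x_\xi\mapsto y_\xi$ is an
isomorphism between uncountable suborders of $X$ and $Y$, a contradiction.
\end{proof}

\section{The proof of Corollary~\ref{C4}}\label{S.C4}

Let $\kappa$ be atomlessly measurable, and let $\bbB$ be the quotient of
$\mathcal P(\kappa)$ by the null ideal of a witnessing measure. We use the
following known facts. We have $\aleph_1<\kappa\leq2^{\aleph_0}$. The
measure algebra $\bbB$ is atomless, and it is nonseparable by a theorem of
Gitik and Shelah (\cite{GS}, see also \cite[\S543]{Fr}). Finally, a generic
filter $G\subseteq\bbB$ gives an elementary embedding $j\colon V\to M$ with
critical point $\kappa$, where $M$ is a transitive class of $V[G]$ closed
under $\kappa$-sequences in $V[G]$ (Solovay, see \cite[Chapter~22]{Je}).

Take $G$ containing a condition below which $\bbB$ is isomorphic to some
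$\bbB_\tau$ with $\tau$ uncountable. By Theorem~\ref{T1} and
Proposition~\ref{P.nonsep}, in $V[G]$ there is an Aronszajn line with no
Countryman suborder, and (A), (B) and (C) fail. These statements depend only
on $\mathcal P(\omega_1)$, which is the same in $M$ and in $V[G]$. So they
hold in $M$, and by elementarity they hold in $V$.

Let $\nu<\kappa$ be a cardinal. By Theorem~\ref{T1}, $V[G]$ has a
$\nu$-sequence of pairwise far Countryman lines on $\omega_1$. This sequence
belongs to $M$, where it has the same property. As $j(\nu)=\nu$, there is
such a sequence in $V$. Hence the Countryman lines have no basis of size
less than $\kappa$. \qed

\section{Concluding remarks}

Adding one random real to a model of PFA separates the theory of Aronszajn
trees from that of Aronszajn lines. In the extension all normal Aronszajn
trees are special, saturated and club isomorphic to one another. Yet there
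is no small basis for the lines and no universal line. The lines are not
well-quasi-ordered by embeddability either, as they are under PFA
\cite{MR}, since pairwise far lines are incomparable.

Two questions are left open. The first is whether PFA can be dropped from
Theorem~\ref{T3}. Proposition~\ref{P.nonsep} does this for $\bbB_\kappa$
with $\kappa$ uncountable, but for one random real our proof depends on
saturation. The second is whether, after adding one random real to a model
of PFA, every Aronszajn line contains a minimal one, that is, one that
embeds into each of its uncountable suborders.

\end{document}
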